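\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\BE}{{\mathbb{E}}}
\newcommand{\BH}{{\mathbb{H}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BS}{{\mathbb{S}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\cc}{\mathfrak{c}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the phase transition for\\
Poisson cylinders in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Broman and Tykesson that the Poisson
cylinder model in $d$-dimensional hyperbolic space has a connectivity phase
transition. In suitable coordinates the model is a homogeneous space-time
Poisson process. Connectedness at high intensity then follows by repeated
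bisection, and disconnectedness at low intensity from one elementary integral.
The same integral shows that the diameter is always infinite.
\end{abstract}

\section{Introduction}

In the paper \cite{BT}, Broman and Tykesson studied the union of the cylinders
of radius one around a Poisson collection of lines in hyperbolic space $\BH^d$.
The corresponding set in Euclidean space is connected at every intensity
\cite{BTE}. They found that in $\BH^d$ it is connected at high intensity, but
not at low intensity. The purpose of this note is to give a simpler proof.

To state the result, let $A(d,1)$ be the space of lines (bi-infinite geodesics)
in $\BH^d$, $d\ge2$. Up to a constant factor, it carries exactly one non-zero,
locally finite, isometry invariant measure $\mu_{d,1}$
(see \cite[Chapter 17]{Santalo}), and we fix any normalization. For $u>0$, take
a Poisson process $\omega$ with intensity measure $u\mu_{d,1}$. Writing $d_H$
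for hyperbolic distance, put
\[
\cc(L)=\{z\in\BH^d: d_H(z,L)\le1\},\qquad \CC=\bigcup_{L\in\omega}\cc(L),
\]
and $u_c(d)=\inf\{u>0:\CC\text{ is a.s.\ connected}\}$. The following is the
main theorem of \cite{BT}.

\begin{thm}\label{thm:main}
Let $d\ge2$. Then $0<u_c(d)<\infty$, and $\CC$ is a.s.\ connected whenever
$u>u_c(d)$.
\end{thm}

\noindent{\bf Remark:} The only earlier proof known to us is the original one.
There, $u_c<\infty$ is obtained by comparing with a model of balls, ruling out
vacant percolation as in \cite{BS}, and using that two components of $\CC$ must
be separated by an unbounded vacant component. For $u_c>0$, the measure of the
lines through two distant balls is estimated, and a component is coupled to an
independent cylinder process. This is in turn compared with a branching process
with a continuum of types, whose means are computed from the Catalan triangle.
The proof below needs none of these steps, and no result from percolation
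theory.

\medskip

Let $\mathrm{diam}(\CC)$ be the supremum, over pairs of cylinders of the
process, of the least number of further cylinders of the process needed to join
them. The second theorem of \cite{BT} comes as a by-product.

\begin{thm}\label{thm:diam}
Let $d\ge2$ and $u>0$. Then $\mathrm{diam}(\CC)=\infty$ a.s.
\end{thm}

Informally, the argument runs as follows. In the upper half-space, almost every
line is a semicircle. We think of a semicircle of radius $r$ as a point which
arrives, at one of its endpoints, at time $(2/r)^{d-1}$. The arrivals are then
homogeneous in space and time. Up to constants, two cylinders meet when they
have endpoints within distance $T^{-1/(d-1)}$, where $T$ is the later of the two
arrival times. To join two lines, we wait for a third to arrive about halfway
between them, and repeat with the two new pairs. For large $u$ the waits are so
short that this procedure succeeds. For small $u$, we give a line arriving at
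time $t$ the weight $t^{-1/2}$. Every component turns out to have finite weight,
while $\omega$ has infinite weight.

Several ingredients have precedents. Passing to a scale invariant process on the
ideal boundary is the method of Betken, Broman, Gusakova and Th\"ale \cite{BBGT}
for a different, ``fat'' cylinder model, in which each cylinder covers open caps
of the boundary. The connection rule $\max(t,t')|x-x'|\le\beta$, for Poisson
points in $\BR\times(0,1)$, is studied by Gracar and Lees \cite{GL}, who prove a
phase transition for the existence of an infinite component. Our lower bound is
a first moment bound, as is the one in \cite{BT}, and a remark in Section~5
there, credited to a referee, treats the auxiliary branching process with an
eigenfunction. We apply such a test function directly to the lines. It is the
classical one for the kernel $1/\max(t,t')$ (see \cite[Chapter IX]{HLP}), and it
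plays the part of the square root of the modular function in Hutchcroft's tilted
susceptibility \cite{H}. Related operator bounds for hyperbolic random
connection models are due to Dickson \cite{D}. Finally, monotonicity in $u$ is
proved by the same superposition argument as in \cite{BT}.

The note is organized as follows. Section~\ref{sec:model} introduces the
coordinates, and Section~\ref{sec:est} describes when two cylinders meet.
Section~\ref{sec:upper} contains the upper bound on $u_c$ and the monotonicity,
and Section~\ref{sec:lower} the lower bound. Theorem~\ref{thm:diam} is deduced
in Section~\ref{sec:diam}.

\section{The model}\label{sec:model}

Throughout, $n=d-1\ge1$, $|\cdot|$ is the Euclidean norm, $B(x,\rho)$ is a
closed Euclidean ball in $\BR^n$, and $I(\cdot)$ is an indicator function.

\subsection{The upper half-space}

We take $\BH^d=\BR^n\times(0,\infty)$ (see \cite[Chapter 4]{Ratcliffe}), where
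\begin{equation}\label{eqn:dist}
\cosh d_H\big((x,y),(x',y')\big)=\frac{|x-x'|^2+y^2+y'^2}{2yy'}.
\end{equation}
The lines are the vertical half-lines and the semicircles orthogonal to the
boundary $\BR^n$. If $(x,y)$ lies on the semicircle with endpoints $a,b$ and
radius $r$, then $|x-a|\,|x-b|=y^2$, and the larger factor is at least $r$. Thus
an endpoint $p$ nearest to $x$ satisfies
\begin{equation}\label{eqn:foot}
|x-p|\le y^2/r\le y.
\end{equation}

\subsection{Coordinates on the space of geodesics}

For an oriented semicircle $L$ from $a$ to $b$, write
\[
b=a+4t^{-1/n}\theta,\qquad t>0,\quad\theta\in\BS^{n-1}.
\]
We call $a=a(L)$ the \emph{start} and $t=t(L)$ the \emph{time} of $L$. The
radius of $L$ is $2t^{-1/n}$. Let $\nu$ be the multiple of
$da\,dt\,d\theta$ (with $d\theta$ uniform) for which
\begin{equation}\label{eqn:nu}
\nu\big(a(L)\in B(x,\rho),\ t_1<t(L)\le t_2\big)=\rho^n(t_2-t_1).
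\end{equation}

Polar coordinates for $b-a$ show that $\nu$ is a multiple of the classical
Liouville measure $|a-b|^{-2n}\,da\,db$. In particular it is preserved by
reversing orientations. It is also preserved by the similarities of $\BR^n$, and
by the inversion $x\mapsto x/|x|^2$, which divides $|a-b|$ by $|a||b|$ and
multiplies $dx$ by $|x|^{-2n}$. These maps generate the action of the isometry
group on the boundary. Moreover, the semicircles meeting a given compact subset
of $\BH^d$ have bounded time and, by \eqref{eqn:foot}, an endpoint in a bounded
set, so they have finite $\nu$-measure. By uniqueness, there is therefore a
$\kappa=\kappa(d)\in(0,\infty)$ such that $\kappa\nu$ becomes $\mu_{d,1}$ when
orientations are forgotten.

\subsection{The process}

From now on, all lines are oriented semicircles, and $\omega$ is a Poisson
process with intensity measure $\lambda\nu$, where $\lambda=\kappa u$. This does
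not change the law of $\CC$.

Write $L\sim L'$ if $\cc(L)\cap\cc(L')\ne\emptyset$, that is, if some point of
$L$ is within hyperbolic distance $2$ of some point of $L'$. This makes any set
of lines into a graph. The cylinders are closed and connected, and a.s.\ each
compact set meets only finitely many cylinders of the process. Hence the
components of $\CC$ correspond to the components of the graph $\omega$.

Besides superposition, we use two standard properties of Poisson processes. The
first is the strong Markov property in the time coordinate: given the lines
up to a finite stopping time $T$, the later lines form a Poisson process with
intensity $\lambda\nu$ restricted to $\{t>T\}$. The second is the Mecke formula
\cite[Theorem 4.4]{LP}: for measurable $f\ge0$,
\begin{equation}\label{eqn:mecke}
\BE\sum_{\substack{L_1,\dots,L_k\in\omega\\ \text{distinct}}}
f(L_1,\dots,L_k,\omega)
=\lambda^k\int\BE f\big(L_1,\dots,L_k,\omega\cup\{L_1,\dots,L_k\}\big)\,d\nu^k.
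\end{equation}

\section{A connectivity estimate}\label{sec:est}

\begin{lem}\label{lem:meet}
For two lines $L,L'$, let $T=\max(t(L),t(L'))$, and let $\Delta$ be the least
Euclidean distance between an endpoint of $L$ and an endpoint of $L'$. Then
\[
T\Delta^n\le1\quad\Longrightarrow\quad L\sim L'
\quad\Longrightarrow\quad T\Delta^n\le26^n.
\]
\end{lem}

\begin{proof}
Put $s=T^{-1/n}$. We may assume that $L'$ has radius $2s$ and $L$ has radius at
least $2s$. Note that $3<\cosh2<4$.

Suppose that $L$ and $L'$ have endpoints $p$ and $p'$ with $|p-p'|\le s$. Follow
the lines from these endpoints up to height $s$, reaching $(x,s)$ and $(x',s)$.
By \eqref{eqn:foot}, both $|x-p|$ and $|x'-p'|$ are at most $s/2$, so
$|x-x'|\le2s$. The right side of \eqref{eqn:dist} is then at most $3$, and so
$L\sim L'$.

Next, suppose that $(x,y)\in L$ and $(x',y')\in L'$ are within distance $2$. By
\eqref{eqn:dist} we have $|x-x'|^2+y^2\le8yy'$, that is,
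\[
|x-x'|^2+(y-4y')^2\le(4y')^2.
\]
Hence $|x-x'|\le4y'$ and $y\le8y'$. Now \eqref{eqn:foot} gives
$\Delta\le y+|x-x'|+y'\le13y'\le26s$.
\end{proof}

\section{Proof of $u_c<\infty$ and monotonicity}\label{sec:upper}

\begin{lem}\label{lem:mon}
If $\CC$ is a.s.\ connected at intensity $u$, then the same holds at every
$u'>u$.
\end{lem}

\begin{proof}
Fix a line $L$. By Lemma~\ref{lem:meet}, it is adjacent to every line $M$ with
$t(M)>t(L)$ and $|a(M)-a(L)|\le t(M)^{-1/n}$. By \eqref{eqn:nu}, these lines
have $\nu$-measure $\int_{t(L)}^\infty dt/t=\infty$, so a.s.\ $L$ has a neighbor
in $\omega$. The process at intensity $u'$ is obtained by adding countably many
lines independent of $\omega$. Conditioning on these, we see that a.s.\ each of
them has a neighbor in the connected graph $\omega$.
\end{proof}

\begin{prop}\label{prop:upper}
If $\lambda\ge12\cdot3^n$, then $\CC$ is a.s.\ connected.
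\end{prop}

\begin{proof}
Fix a deterministic pair $P_0$ of lines with distinct starts, and add these two
lines to the graph $\omega$. Call a pair of lines \emph{separated} if they lie
in different components of the resulting graph. By \eqref{eqn:mecke} with $k=2$,
it suffices to show that a.s.\ $P_0$ is not separated.

For a pair $P=(L,L')$ with distinct starts, put
\[
\delta=|a(L)-a(L')|,\qquad T=\max(t(L),t(L')),\qquad Y=T\delta^n.
\]
Let $M$ be the first line of $\omega$ strictly after time $T$ whose start lies
in the ball
\[
B\Big(\frac{a(L)+a(L')}2,\ \frac\delta4\Big),
\]
and call $(L,M)$ and $(M,L')$ the left and right \emph{children} of $P$. In each
child, the distance between the starts lies in $[\delta/4,3\delta/4]$. Iterating
from $P_0$ gives a binary tree of pairs. A separated pair has a separated child,
and it has $Y>1$ by Lemma~\ref{lem:meet}. So if $P_0$ is separated, then for
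every $k$ we have $Y>1$ all along one of the $2^k$ branches of length $k$.

Fix a sequence of $k$ choices of left or right. Let $P_0,\dots,P_k$ be the
corresponding branch, with values $\delta_j,T_j,Y_j$. Each $T_j$ is a stopping
time, and $P_j$ is determined by the lines up to that time. Given these lines,
the wait $T_{j+1}-T_j$ is exponential with rate $\lambda(\delta_j/4)^n$, by
\eqref{eqn:nu} and the strong Markov property. Therefore
\[
E_j:=\lambda(\delta_j/4)^n\,(T_{j+1}-T_j),\qquad 0\le j<k,
\]
are independent exponential variables of mean one. Since
$\delta_{j+1}\le3\delta_j/4$,
\[
Y_{j+1}\le\Big(\frac34\Big)^nT_{j+1}\delta_j^n
=\Big(\frac34\Big)^nY_j+\frac{3^n}{\lambda}E_j
\le\frac34Y_j+\frac{E_j}{12}.
\]
If $Y_j>1$, this gives $12(Y_{j+1}-Y_j)\le E_j-3$. If $Y_j>1$ for all $j<k$, we
can sum to get $\sum_{j<k}E_j\ge3k-12Y_0$. As $\BE[e^{E_j/2}]=2$, Markov's
inequality bounds the probability of this event by $2^ke^{6Y_0-3k/2}$. Summing
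over the $2^k$ branches,
\[
\BP[P_0\text{ is separated}]\le e^{6Y_0}\big(4e^{-3/2}\big)^k.
\]
Since $e^{3/2}>4$, the right side tends to $0$ as $k\to\infty$.
\end{proof}

\section{Proof of $u_c>0$}\label{sec:lower}

Give a line $L$ the weight $w(L)=t(L)^{-1/2}$, and a set of lines the sum of the
weights of its members. Since $\nu(t\le1)=\infty$, the weight of $\omega$ is
a.s.\ infinite. Put $K=16\cdot26^n$.

\begin{prop}\label{prop:lower}
If $\lambda<1/K$, then a.s.\ $\CC$ has infinitely many components.
\end{prop}

\begin{proof}
Fix a line $L$, with time $\tau$. By Lemma~\ref{lem:meet}, a neighbor $M$ of $L$
with time $t$ has an endpoint in one of the two balls of radius
$26\max(t,\tau)^{-1/n}$ around the endpoints of $L$. Reversing orientations
preserves $\nu$ and $t$, so at the cost of a factor $2$ we may take this
endpoint to be the start of $M$. By \eqref{eqn:nu},
\begin{equation}\label{eqn:key}
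\int I(M\sim L)\,w(M)\,\nu(dM)
\le4\cdot26^n\int_0^\infty\frac{t^{-1/2}}{\max(t,\tau)}\,dt
=4\cdot26^n\cdot4\tau^{-1/2}=Kw(L).
\end{equation}
Let $S_k(L)$ be the sum of $w(L_k)$ over all paths $L\sim L_1\sim\dots\sim L_k$
with distinct $L_1,\dots,L_k\in\omega\setminus\{L\}$. Applying \eqref{eqn:mecke}
and integrating out $L_k,\dots,L_1$ in turn with \eqref{eqn:key}, we obtain, for
every $\lambda>0$,
\begin{equation}\label{eqn:paths}
\BE[S_k(L)]\le(K\lambda)^kw(L).
\end{equation}
The component of $L$ in $\omega\cup\{L\}$ has weight at most
$w(L)+\sum_{k\ge1}S_k(L)$, which has finite mean when $K\lambda<1$. By
\eqref{eqn:mecke} with $k=1$, a.s.\ every component of $\omega$ then has finite
weight. As $\omega$ has infinite weight, there are infinitely many components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give
\[
\frac1{16\cdot26^{d-1}}\le\kappa\,u_c(d)\le12\cdot3^{d-1}.
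\]
If $u>u_c(d)$, then by definition $\CC$ is a.s.\ connected at some intensity
smaller than $u$, and hence at $u$ by Lemma~\ref{lem:mon}.
\end{proof}

\section{Proof of Theorem~\ref{thm:diam}}\label{sec:diam}

Let $u>0$ be arbitrary. By \eqref{eqn:paths} and \eqref{eqn:mecke}, a.s.\
$S_k(L)<\infty$ for all $L\in\omega$ and all $k$. Every ball of finite radius in
the graph $\omega$ thus has finite weight, and so is not all of $\omega$. Graph
distances in $\omega$ are therefore unbounded. If two cylinders can be joined
using $m$ others, their lines are at graph distance at most $m+1$. Hence
$\mathrm{diam}(\CC)=\infty$. \qed

\end{document}
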